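\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

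\title{On the Cohen--Macaulay Property of Potentially Crystalline\\ Deformation Rings for $\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an unramified extension of $\Q_p$. We show that the potentially crystalline deformation rings of a three-dimensional mod $p$ representation of $G_K$ are Cohen--Macaulay, for every regular Hodge type and every tame inertial type that is sufficiently generic relative to it. This was previously known for Hodge--Tate weights $(2,1,0)$. We also bound the Cohen--Macaulay type independently of the weights, and deduce that the corresponding global deformation rings have no $p$-torsion whenever they are finite.

The proof embeds each chart of the local model of Le, Le Hung, Levin and Morra as a divisor in a complete intersection in $\A^6$. A comparison of two forms of the monodromy condition then links this divisor to a scheme whose equations do not grow with the weights.
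\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Cohen--Macaulay problem}
Let $K/\Q_p$ be unramified of degree $f$. Let $E/\Q_p$ be a sufficiently large finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Given $\rhobar\colon G_K\to\GL_n(\F)$, a Hodge type $\lambda$ and an inertial type $\tau$, Kisin \cite{Kis08} constructed the reduced $\cO$-flat ring $R^{\lambda,\tau}_{\rhobar}$ of potentially crystalline lifts of type $(\lambda,\tau)$. Its generic fibre is regular, but the ring itself is usually singular. It is a basic problem to decide when it is Cohen--Macaulay. This is the local property that removes $p$-torsion from global deformation rings, and so turns an isomorphism $R[1/p]\cong\mathbb{T}[1/p]$ into an isomorphism $R\cong\mathbb{T}$ \cite{KW,Sno,HP}. It can fail for non-generic types, already when $n=2$ \cite{San}.

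Much is known for $n=2$. For generic tame types the rings were computed in small weights in \cite{EGS,BHHMS}. Chan \cite{Chan} computed them in all regular weights, under a genericity condition depending on the weights, and found that they are complete intersections. For $K=\Q_p$ there are further results on crystabelline \cite{HP} and crystalline \cite{Bao} deformation rings.

For $n=3$, generic tame $\tau$ and weights $(2,1,0)$, the rings are Cohen--Macaulay by the work of Le, Le Hung, Levin and Morra \cite{LLLM18,LLLM20}. Also in the minimal regular weight, \cite{LLMPQ} treats shapes of colength at most one for all $n$, and \cite{BLL} studies resolutions of crystalline deformation spaces. For arbitrary regular $\lambda$, the paper \cite{LLLM23} identifies the singularities with those of a \emph{local model}. It also shows that in general these models have non-reduced special fibre and are not normal. Already for $\lambda=(3,1,0)$ they need not be unibranch. To our knowledge the Cohen--Macaulay problem for generic tame types has remained open in higher weights for every $n\geq3$. We settle it for $n=3$. (The notion of a $\cP$-generic type is recalled in Section~\ref{sec:local}.)

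\begin{theorem}[Theorem~\ref{thm:galois}]\label{thm:intro}
Let $\lambda=(\lambda_j)_j\in(\Z^3)^f$ be regular dominant. There is a nonzero polynomial $\cP\in\Z[X_1,X_2,X_3]$, depending only on the set $\{\lambda_j\}$, with the following property. For every $\cP$-generic tame inertial type $\tau$ and every continuous $\rhobar\colon G_K\to\GL_3(\F)$, the ring $R^{\lambda,\tau}_{\rhobar}$ is zero or Cohen--Macaulay. In the second case it has Cohen--Macaulay type at most $6^f$, and it is a quotient of a power series ring over $\cO$ in $9+6f$ variables.
\end{theorem}

There is no semisimplicity assumption on $\rhobar$ and no restriction on its shape. The polynomial $\cP$ does not depend on $p$. It is not explicit, because it comes from the comparison theorem of \cite{LLLM23}. We make no claim for $n\geq4$.

\subsection{Local model result}
The local model $M(\lambda,\nabla_a)$ is a projective degeneration of the flag variety that depends on a parameter $a\in\cO^3$. For it our genericity condition is explicit.

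\begin{theorem}[Theorem~\ref{thm:model}]\label{thm:intromodel}
Let $\lambda\in\Z^3$ be regular dominant and put $h=\lambda_1-\lambda_3$. Assume that $p>h$, and that $a_i-a_j+m\in\cO^\times$ for all $i\neq j$ and all integers $m$ with $|m|\leq h+1$. Then $M(\lambda,\nabla_a)$ is Cohen--Macaulay, of type at most $6$ at every point.
\end{theorem}

We outline the proof. A point of a standard affine chart $U$ of the model determines a Fuchsian system of rank three with singular points $0$, $-p$ and $\infty$. The six off-diagonal coefficients of the system embed $U$ in $\A^6_\cO$. Fixing the exponents at $-p$ gives two equations, and $U$ is a divisor in the resulting complete intersection $\Spec S$.

On $\Spec S[1/p]$ we consider two kinds of condition. One is the existence of a polynomial solution of a given degree. The other is the vanishing of the logarithmic term between the two lowest exponents at $-p$. Each implies the other in a suitable range of degrees, away from a few explicit divisors (Proposition~\ref{prop:compare}). From this we obtain a single element $u\in S$ whose divisor is $U+\Gamma$. The degree of $u$ grows with $\lambda$, but $\Gamma$ is always a union of at most four complete intersections with equations of degree at most two. We check by hand that $\Gamma$ is Cohen--Macaulay. The linkage theorem of Peskine and Szpiro \cite{PS} then gives the same for $U$.

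The cyclic symmetry that we use appears in \cite{LLLM18}. Lemma~\ref{lem:columns} is a rank three form of the recursion in powers of $v+p$ by which Chan \cite[\S3]{Chan} solves the monodromy equations for $\GL_2$.

\subsection{Global deformation rings}
By an argument of Khare--Wintenberger and Snowden \cite{KW,Sno}, Theorem~\ref{thm:intro} has the following consequence.

\begin{theorem}[Corollary~\ref{cor:global}]
Let $R$ be a polarized rank three deformation ring over a CM field as in Section~\ref{sec:global}, with regular Hodge types and sufficiently generic tame inertial types above $p$. If $R$ is finite over $\cO$, then it is free over $\cO$.
\end{theorem}

\subsection{Notation}
Throughout, $v$ is a variable, $t=-p$ and $s=v-t$. We write $e_1,e_2,e_3$ for the standard basis and $E_{ij}$ for the elementary matrices. We identify a triple with a diagonal matrix, and $w\in S_3$ with the matrix sending $e_k$ to $e_{w(k)}$. The longest element of $S_3$ is $w_0$. Over an $E$-algebra, $(v/t)^c$ denotes the binomial series $(1+s/t)^c$. For a column vector $Q$ of length three, $Q'$ is the vector of its first two coordinates. For a $3\times3$ matrix $X$, we let $X'$ be its upper left $2\times2$ block.

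\section{Local models}

\subsection{Notation and background}\label{sec:background}
We recall the definitions from \cite[\S\S3--4]{LLLM23}. For an $\cO$-algebra $R$, let $L^+\mathcal{G}(R)\subset\GL_3(R[[s]])$ be the group of matrices that are upper triangular modulo $v$. Let $\Gr_{\mathcal G}$ be the quotient of the loop group $R\mapsto\GL_3(R((s)))$ by $L^+\mathcal{G}$ on the left. Its generic fibre is the affine Grassmannian. For $a\in\cO^3$, the \emph{monodromy condition} on a matrix $A$ is
\begin{equation}\label{eq:mon}
L:=s\Big(v\frac{dA}{dv}+Aa\Big)A^{-1}\in\operatorname{Lie}L^+\mathcal{G}.
\end{equation}
Over an $E$-algebra $R$ it says that $L\in\Mat_3(R[[s]])$. The local model $M(\lambda,\nabla_a)\subset\Gr_{\mathcal G}$ is the reduced Zariski closure of the set of points of the generic fibre that satisfy \eqref{eq:mon} and have elementary divisors $s^\lambda$. It is flat over $\cO$. Multiplication by a power of $s$ changes $\lambda$ by a multiple of $(1,1,1)$, so we assume
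\[
\lambda=(h,g,0),\qquad 0<g<h.
\]

\begin{definition}
Extend $a$ to a sequence $(a_i)_{i\in\Z}$ by $a_{i+3}=a_i+1$. We call $a$ \emph{$h$-generic} if $a_i-a_j+m\in\cO^\times$ whenever $0<|i-j|<3$ and $m\in\Z$ satisfies $|m|\leq h$.
\end{definition}

This holds under the hypothesis of Theorem~\ref{thm:intromodel}. Until the end of Section~\ref{sec:CM} we assume that $p>h$ and that $a$ is $h$-generic.

The ind-scheme $\Gr_{\mathcal G}$ has an open cover by charts indexed by $(w,\nu)\in S_3\times\Z^3$, in which every point has a unique normalized representative \cite[\S3.2]{LLLM23}. A matrix $A\in\Mat_3(R[v])$ is normalized for $(w,\nu)$ exactly when $\det A=\sgn(w)s^{\nu_1+\nu_2+\nu_3}$ and
\begin{equation}\label{eq:shape}
A(0)\text{ is upper triangular},\qquad Av^{-\nu}w^{-1}\text{ is regular and lower unipotent at }v=\infty.
\end{equation}
We rewrite \eqref{eq:shape} column by column. Put $\varepsilon_{i-3j}=v^je_i$ for $1\leq i\leq3$ and $j\in\Z$. Put $N_k=3\nu_k+k-w(k)$ for $1\leq k\leq 3$, and $N_{k+3}=N_k$. Then \eqref{eq:shape} says that for $k=1,2,3$ we have $N_k\geq0$ and the $k$th column of $A$ lies in
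\begin{equation}\label{eq:column}
\varepsilon_{k-N_k}+\sum_{k-N_k<m\leq k}R\,\varepsilon_m.
\end{equation}

Let $U$ be the intersection of $M(\lambda,\nabla_a)$ with one such chart, and assume that it is nonempty. It is an affine scheme whose coordinate ring is generated by the coefficients of the universal normalized matrix $A$. As $U$ is reduced and $\cO$-flat, identities between functions on $U$ can be checked on $\overline E$-points. In particular $A$ has polynomial entries, since $\lambda_3=0$, and $\nu_1+\nu_2+\nu_3=h+g$.

\subsection{The generic fibre}
Part (1) of the next lemma is the classical normal form at a regular singular point (see \cite{Lev}). We need it over rings that may be non-reduced.

\begin{lemma}\label{lem:normal}
Let $R$ be a local $E$-algebra. Let $L\in\Mat_3(R[[s]])$ be such that $L|_{s=0}$ has characteristic polynomial $\prod_i(Z-t\lambda_i)$.
\begin{enumerate}
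\item There are $H\in\GL_3(R[[s]])$ and $n_{ij}\in R$ with
\[
H^{-1}\Big(s\frac{d}{ds}-\frac Lv\Big)H=s\frac d{ds}-\lambda-\sum_{i<j}n_{ij}s^{\lambda_i-\lambda_j}E_{ij}.
\]
\item If $L$ arises from some $A\in\GL_3(R((s)))$ by \eqref{eq:mon}, then all $n_{ij}$ vanish, and $A=Hs^\lambda\gamma\,(v/t)^{-a}$ for some $\gamma\in\GL_3(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences $\lambda_i-\lambda_j$ are units for $i\ne j$, so we can conjugate the constant term of $L/v$ to $\lambda$. For $m\geq1$, conjugation by $1+cs^mE_{ij}$ changes the coefficient of $s^m$ by $\pm c(\lambda_i-\lambda_j-m)E_{ij}$ and does not change lower terms. Induction on $m$ gives (1).

In (2), the operator $s\frac d{ds}-L/v$ kills $A(v/t)^a$. Hence the invertible matrix $\gamma=s^{-\lambda}H^{-1}A(v/t)^a$ satisfies $s\frac{d\gamma}{ds}=n\gamma$, where $n=\sum_{i<j}n_{ij}E_{ij}$. Since $m-n$ is invertible for all integers $m\neq0$, the matrix $\gamma$ is constant. Then $n\gamma=0$, so $n=0$.
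\end{proof}

\begin{lemma}\label{lem:eigen}
Let $A$ be an invertible Laurent series matrix over a field containing $E$. If $A$ satisfies \eqref{eq:mon} and has elementary divisors $s^\lambda$, then $L|_{s=0}$ has eigenvalues $t\lambda_1,t\lambda_2,t\lambda_3$.
\end{lemma}

\begin{proof}
The columns of $A(v/t)^a$ span a three-dimensional space of solutions of $s\frac d{ds}-L/v$. Choose a basis of this space adapted to the filtration by order of vanishing, and let $m_1,m_2,m_3$ be the orders. The leading coefficient of a solution of order $m$ is an eigenvector of $L|_{s=0}$ with eigenvalue $tm$. So the three leading coefficients are linearly independent. It follows that the $s^{m_i}$ are the elementary divisors of $A$ and that the $tm_i$ are the eigenvalues.
\end{proof}

Every matrix $s^\lambda\gamma(v/t)^{-a}$ with $\gamma$ constant satisfies \eqref{eq:mon}. The two lemmas therefore show that $M(\lambda,\nabla_a)_E$ is the image of $\gamma\mapsto s^\lambda\gamma(v/t)^{-a}$. This is a copy of the flag variety, as is also shown in \cite[\S4.1]{LLLM23}. So $U$ is integral of relative dimension $3$ over $\cO$, with smooth generic fibre.

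\subsection{Coordinates and symmetries}
Define $b,d\in\cO^3$ by $b_{w(k)}=a_k+\nu_k$ and $d=b-a$. By \eqref{eq:shape}, the matrix $L/s$ attached to the universal $A$ has entries in $\cO(U)[[v^{-1}]]$. Its value at $\infty$ is lower triangular with diagonal $b$. At an $\overline E$-point it is a rational function with at most a simple pole at $t$ and no other pole, and its value at $0$ is upper triangular with diagonal $a$. Hence $L=X+sB$, where
\begin{equation}\label{eq:BX}
B=\begin{pmatrix}b_1&0&0\\ z_3&b_2&0\\ x_2&z_1&b_3\end{pmatrix},\qquad
X=\begin{pmatrix}d_1t&x_3&z_2\\ tz_3&d_2t&x_1\\ tx_2&tz_1&d_3t\end{pmatrix}
\end{equation}
for certain $x_i,z_i\in\cO(U)$. This defines a morphism $U\to\A^6_\cO=\Spec\cO[x,z]$. From now on $B$, $X$ and $L=X+sB$ denote the corresponding matrices over the polynomial ring $\cO[x,z]$. For $k\in\Z$ put
\[
\cL_k=s\Big(v\frac d{dv}+a_k\Big)-L.
\]
A \emph{$k$-column} over an $\cO[x,z]$-algebra $R$ is an element of \eqref{eq:column} killed by $\cL_k$. By \eqref{eq:mon}, the $k$th column of $A$ is a $k$-column over $\cO(U)$. Multiplication by $v^{-1}$ identifies $k$-columns with $(k+3)$-columns. We use two symmetries.

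\emph{Rotation.} Let $\Pi=E_{12}+E_{23}+vE_{31}$, so that $\Pi\varepsilon_m=\varepsilon_{m-1}$. The matrix $\Pi L\Pi^{-1}+sE_{33}$ has the same form as $L$, with $(a_k,d_k,x_k,z_k)$ replaced by $(a_{k+1},d_{k+1},x_{k+1},z_{k+1})$. Here the indices of $d,x,z$ are read modulo $3$. We also replace $N_k$ by $N_{k+1}$. Then $\Pi\cL_k\Pi^{-1}$ is the operator $\cL_{k-1}$ for the new data, and $\Pi$ identifies $k$-columns with new $(k-1)$-columns. The map $A\mapsto\Pi A\Pi^{-1}$ identifies the $\overline E$-points of the two charts.

\emph{Duality.} On $\overline E$-points, put $A^*=s^hw_0\,{}^{\mathrm T}\!A^{-1}w_0$. This is a polynomial matrix of the form \eqref{eq:shape}. The map $A\mapsto A^*$ is a bijection onto the $\overline E$-points of the chart with
\[
\lambda^*=(h,h-g,0),\qquad a_k^*=-a_{4-k},\qquad N_k^*=3h-N_{4-k}.
\]
We have $L^*=hv-w_0\,{}^{\mathrm T}\!L\,w_0$, so duality is a signed permutation of the coordinates of $\A^6$.

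Both symmetries preserve $h$-genericity. Duality shows that $0\leq N_k\leq3h$, and hence that $0\leq\nu_k\leq h$. We also note that for $0\leq j\leq h$,
\begin{equation}\label{eq:units}
d_k=j\ \text{ if }N_k=3j,\qquad d_k-j\in\cO^\times\ \text{ otherwise}.
\end{equation}
Indeed, if $w(k)=k$ then $d_k=\nu_k=N_k/3$, and we use $p>h$. If $w(k)\neq k$ then $3\nmid N_k$, and we use $h$-genericity.

\begin{lemma}\label{lem:columns}
For each $k$ there is an ideal $\fa_k\subset\cO[x,z]$ such that a $k$-column over $R$ exists if and only if $\fa_kR=0$. The $k$-column is then unique, and its coefficients are the images of fixed elements of $\cO[x,z]$. In particular $U\to\A^6_\cO$ is a closed immersion.
\end{lemma}

\begin{proof}
By rotation we may assume $k=3$. An element of \eqref{eq:column} is a sum $P=\sum_{j=0}^{\nu_3}Q_js^j$ with $Q_{\nu_3}\in e_{w(3)}+\sum_{i>w(3)}Re_i$. Comparing powers of $s$, we find that $\cL_3P=0$ is equivalent to
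\begin{gather}
(a_3+\nu_3-B)Q_{\nu_3}=0,\label{eq:top}\\
(a_3+j-B)Q_j=(X-(j+1)t)Q_{j+1}\qquad(0\leq j<\nu_3),\label{eq:rec}\\
XQ_0=0.\notag
\end{gather}
The diagonal entries of the triangular matrix $a_3+j-B$ are the elements $a_3-a_i+j-\nu_i$. For $0\leq j\leq\nu_3$ they are units, except that the entry in position $w(3)$ is zero when $j=\nu_3$. So \eqref{eq:top} and \eqref{eq:rec} determine $Q_{\nu_3},\dots,Q_0$ uniquely, as vectors defined over $\cO[x,z]$. Let $\fa_3$ be generated by the entries of $XQ_0$.
\end{proof}

We keep the notation $Q_j$ for these vectors. We regard $U$ as a closed subscheme of $\A^6_\cO$, where it is the closure of its $\overline E$-points. Thus rotation and duality give isomorphisms between charts.

\subsection{A complete intersection containing the chart}
Put $\kappa=d_1d_2+d_1d_3+d_2d_3-gh$, and define
\[
q=\sum_ix_iz_i-\kappa t,\qquad
\Delta=x_1x_2x_3+t\Big(z_1z_2z_3-\sum_id_ix_iz_i\Big)+t^2d_1d_2d_3.
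\]
Since $d_1+d_2+d_3=h+g$, expanding the determinant gives
\begin{equation}\label{eq:char}
\det(X-jt)=t\Delta+jt^2q-t^3j(j-g)(j-h)
\end{equation}
for all $j$. Let
\[
S=\cO[x,z]/(q,\Delta).
\]
Over $S[1/p]$ the matrix $X$ has characteristic polynomial $\prod_i(Z-t\lambda_i)$. By Lemma~\ref{lem:eigen} we have $U=\Spec S/I$ for an ideal $I$. The ring $S$ is compatible with rotation.

The ring $S/\varpi=\F[x,z]/(\sum_ix_iz_i,\,x_1x_2x_3)$ is a complete intersection of dimension $4$. So at each closed point of its special fibre, $S$ is an $\cO$-flat complete intersection of dimension $5$. The special fibre has three irreducible components, given by $x_i=0$ for $i=1,2,3$. All three contain the $\F$-point
\[
o\colon\qquad x_1=x_2=x_3=0,\quad z_1=z_2=z_3=1.
\]

\begin{definition}
Let $\fn\subset S[1/p]$ be the first Fitting ideal of the cokernel of $\cL_k$ acting on $\big(S[1/p][s]/s^{g+1}\big)^3$.
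\end{definition}

We have $v^{-1}\cL_k=(v/t)^{-a_k}(s\frac d{ds}-L/v)(v/t)^{a_k}$, and $v$ and $\Pi$ are invertible over $E[[s]]$. So $\fn$ does not depend on $k$ and is compatible with rotation.

Let $R$ be a local $S[1/p]$-algebra, and consider the normal form of Lemma~\ref{lem:normal} modulo $s^{g+1}$. It is invertible on the span of the $s^je_1$. Modulo this span it multiplies $s^je_2$ by $j-g$, multiplies $s^je_3$ by $j$ for $j>0$, and sends $e_3$ to $-n_{23}s^ge_2$. Its cokernel is therefore $R\oplus R/(n_{23})$. Hence $\fn R=(n_{23})$, and the kernel of the normal form modulo $s^{g+1}$ is
\begin{equation}\label{eq:kernel}
\{\alpha e_3+\beta s^ge_2:\ \alpha,\beta\in R,\ \alpha n_{23}=0\}.
\end{equation}

\begin{proposition}\label{prop:ideal}
Let $\fp$ be a prime of $S$ not containing $p$. In $S_\fp$ we have $I=\fa_1+\fa_2+\fa_3$ and $\fn\subset I$.
\end{proposition}

\begin{proof}
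Clearly $\fa_k\subset I$, and $\fn\subset I$ by Lemma~\ref{lem:normal}(2). Let $R=S_\fp/(\fa_1+\fa_2+\fa_3)$, and let $A$ be the matrix formed by the three $k$-columns over $R$. Then $LA=s(v\frac{dA}{dv}+Aa)$. Since $\tr L=s\tr a+(h+g)v$, Liouville's formula gives $s\frac d{ds}\det A=(h+g)\det A$. Looking at the leading coefficient, we get $\det A=\sgn(w)s^{h+g}$. So $A$ is normalized for $(w,\nu)$. By Lemma~\ref{lem:normal}(2) it is an $R$-point of $M(\lambda,\nabla_a)_E$, and hence of $U$. Its image in $\A^6$ is the tautological $R$-point, so $IR=0$.
\end{proof}

\section{The monodromy equations}

\subsection{Reduction to matrices of size two}
Put
\[
y=\begin{pmatrix}z_2\\x_1\end{pmatrix},\qquad c=(x_2,z_1),\qquad r_j=(x_2,\,z_1,\,d_3-j).
\]
The third row of $X-jt$ is $tr_j$, and the third row of $a_3+j-B$ is $-r_j$. This coincidence lets us remove the third coordinate from \eqref{eq:rec}. For $0\leq j<\nu_3$ let $G_j=(a_3+j-B)^{-1}$, so that $r_jG_j=(0,0,-1)$. Whenever $d_3-j$ is a unit, and in particular for $0\le j<\nu_3$, let
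\[
W_j=X'-jt-\frac{yc}{d_3-j}.
\]
This is a Schur complement, so
\begin{equation}\label{eq:schur}
\det(X-jt)=t(d_3-j)\det W_j.
\end{equation}

If $r_jQ=0$, then $(X-jt)Q$ has third coordinate zero, and its first two coordinates are $W_jQ'$ whenever $W_j$ is defined. If $V$ has third coordinate zero, then $r_jG_jV=0$ and $(G_jV)'=G_j'V'$. By \eqref{eq:top} we have $r_{\nu_3}Q_{\nu_3}=0$, so descending induction gives $r_jQ_j=0$ for all $j$. Writing
\[
\Phi_m=W_0G_0'W_1G_1'\cdots W_{m-1}G_{m-1}'\qquad(0\leq m\leq\nu_3),
\]
we see that $\fa_3$ is generated by the two entries of
\begin{equation}\label{eq:phi}
\varphi:=(XQ_0)'=\Phi_{\nu_3}\big((X-\nu_3t)Q_{\nu_3}\big)'.
\end{equation}
If $d_3$ is a unit, then also $\varphi=W_0Q_0'$.

Now assume $\nu_3\geq g$, and put
\[
\Theta=XG_0(X-t)G_1\cdots G_{g-1}(X-gt).
\]
Modulo $s^{g+1}$, the operator $\cL_3$ is block bidiagonal. Its diagonal blocks are $jt-X$ for $0\leq j\leq g$, and its subdiagonal blocks are the invertible matrices $a_3+j-B$ for $0\leq j<g$. Eliminating the latter identifies its cokernel with that of $\Theta$. Hence:
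\begin{equation}\label{eq:theta}
\fn\text{ is generated by the $2\times2$ minors of }\Theta,\qquad\text{the third row of $\Theta$ is }(-1)^gt^{g+1}r_g.
\end{equation}
Moreover $XQ_0=\Theta Q_g$. If $r_gQ=0$, then $\Theta Q$ has third coordinate zero and $(\Theta Q)'=\Phi_g((X-gt)Q)'$.

\subsection{Comparison of the ideals}
\begin{definition}
An index $k$ is \emph{short}, \emph{critical} or \emph{long} according as $N_k<3g$, $N_k=3g$ or $N_k>3g$. For $k$ critical, let $D_k$ (resp.\ $C_k$) be the closed subscheme of $\Spec S$ defined by the two variables in the $k$th row (resp.\ column) of $X$.
\end{definition}

These notions are compatible with rotation, and duality exchanges short and long indices.

Suppose that $k$ is critical. Then $d_k=g$ by \eqref{eq:units}, so the other two $d_i$ have sum $h$, and
\begin{equation}\label{eq:kappa}
\kappa=\prod_{i\neq k}d_i.
\end{equation}
When the two variables defining $D_k$ or $C_k$ are set to zero, a row or column of $X-gt$ vanishes, and so $\Delta+gtq=0$ by \eqref{eq:char}. Thus each of $D_k$ and $C_k$ is the hypersurface $x_kz_k=\kappa t$ in an affine space $\A^4_\cO$. If $\kappa\neq0$, it is integral and $\cO$-flat.

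\begin{proposition}\label{prop:compare}
Let $\fp$ be a prime of $S$ not containing $p$. The following hold in $S_\fp$.
\begin{enumerate}
\item If $k$ is long, then $\fa_k\subset\fn$. If $3$ is long, then $\fn$ is generated by the entries of $\Phi_gW_g$.
\item If $k$ is short, then $\fn\subset\fa_k$.
\item Let $k$ be critical. If $\fp\notin D_k$, then $\fa_k\subset\fn$. If $\fp\notin C_k$, then $\fn\subset\fa_k$.
\item Let $k$ be critical and $\kappa\neq0$. If $\fp$ is the generic point of $D_k$, then $\fa_k=(1)$ and $\fp\subset\fn$. If $\fp$ is the generic point of $C_k$, then $\fa_k=\fp$ and $\fn=(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By rotation we may assume $k=3$.

(1) Here $\nu_3\geq g$, and $d_3-g$ is a unit. So the source of $\Theta$ is the direct sum of $\ker r_g$ and the line spanned by $e_3$, and $Q\mapsto Q'$ gives coordinates on $\ker r_g$. In these coordinates $\Theta$ is block upper triangular, with diagonal blocks $\Phi_gW_g$ and a unit. By \eqref{eq:theta}, the entries of $\Phi_gW_g$ generate $\fn$. Since $\varphi=\Phi_gW_gQ_g'$, we get $\fa_3\subset\fn$.

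(2) We may assume that $R=S_\fp/\fa_3$ is nonzero. Let $P$ be the $3$-column over $R$. After an invertible change of basis over $R[[s]]$, its class modulo $s^{g+1}$ is an element $\alpha e_3+\beta s^ge_2$ of \eqref{eq:kernel}. Modulo $\fp$, the vector $P$ is nonzero of degree $\nu_3<g$, so it is not divisible by $s^g$. Hence $\alpha$ is a unit, and $\fn R=0$.

(3) Here $\nu_3=g$, $Q_g=e_3$ and $r_g=(x_2,z_1,0)$. The third column of $\Theta$ is $(\varphi,0)$, where $\varphi=\Phi_gy$. The minors of $\Theta$ that use its third row and third column show that
\begin{equation}\label{eq:rowincl}
(x_2,z_1)\,\fa_3\subset\fn.
\end{equation}
This proves the first assertion. For the second, argue as in (2). If $\alpha$ is not a unit, then $P\equiv s^ge_3\bmod\fp$. Equation \eqref{eq:rec} for $j=g-1$ then gives $y\equiv0\bmod\fp$, that is, $\fp\in C_3$.

(4) On both $D_3$ and $C_3$ we have $yc=0$, so $W_j=X'-jt$ for $0\leq j<g$. There $X'$ has trace $ht$, and its determinant $t(d_1d_2t-x_3z_3)$ is zero by \eqref{eq:kappa}. Thus at either generic point $X'$ is nonzero, and $X'-jt$ is invertible for $0<j\leq g$. It follows that $\Phi_g$ and $\Phi_g(X'-gt)$ are nonzero modulo $\fp$. Their entries lie in the subfield $E(x_3)$ of the residue field.

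On $D_3$ the entries of $y$ are algebraically independent over $E(x_3)$. So $\Phi_gy\not\equiv0\bmod\fp$, and $\fa_3=(1)$. Then \eqref{eq:rowincl} gives $\fp=(x_2,z_1)\subset\fn$.

On $C_3$ the entries of $c$ are algebraically independent over $E(x_3)$. Put $c^\perp={}^{\mathrm T}(z_1,-x_2)$. Then
\[
\psi:=\Phi_g(X'-gt)c^\perp\not\equiv0\bmod\fp.
\]
In $S_\fp$ the matrix $X'-gt$ is invertible, and the equation $\det(X-gt)=0$ reads $c\,(X'-gt)^{-1}y=0$. So $y=\pi(X'-gt)c^\perp$ for some $\pi\in S_\fp$. As the vector $(X'-gt)c^\perp$ is nonzero modulo $\fp$, we have $(\pi)=(z_2,x_1)=\fp$. Now $\varphi=\pi\psi$ gives $\fa_3=\fp$. Finally, $\Theta$ sends $(c^\perp,0)$ to $(\psi,0)$, and its third row is nonzero modulo $\fp$. So $\Theta$ has rank at least two modulo $\fp$, and $\fn=(1)$.
\end{proof}

\section{The Cohen--Macaulay property}\label{sec:CM}

\subsection{Main result}
\begin{theorem}\label{thm:model}
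Let $\lambda\in\Z^3$ be regular dominant and put $h=\lambda_1-\lambda_3$. Assume that $p>h$ and that $a$ is $h$-generic. Then $M(\lambda,\nabla_a)$ is Cohen--Macaulay, of type at most $6$ at every point.
\end{theorem}

The generic fibre is smooth. So it is enough to consider a closed point $\xi$ of the special fibre of a chart $U$. In the rest of this section, $S$ and all closed subschemes of $\Spec S$ are localized at $\xi$. Thus $S$ is a Gorenstein local ring of dimension $5$, and $I$ is a prime of height one that does not contain $p$.

\subsection{Preliminary lemmas}
Call a closed subscheme of $\Spec S$ \emph{good} if it is empty, or is $\cO$-flat and Cohen--Macaulay of dimension $4$.

\begin{lemma}\label{lem:glue}
Let $\Gamma_1$ and $\Gamma_2$ be good. If the scheme $\Gamma_1\cap\Gamma_2$ is empty or is Cohen--Macaulay of dimension $3$, then $\Gamma_1\cup\Gamma_2$ is good.
\end{lemma}

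\begin{proof}
Apply the depth lemma to $0\to\cO(\Gamma_1\cup\Gamma_2)\to\cO(\Gamma_1)\oplus\cO(\Gamma_2)\to\cO(\Gamma_1\cap\Gamma_2)\to0$.
\end{proof}

The last step in the next lemma is the linkage argument of \cite{PS}.

\begin{lemma}\label{lem:link}
Let $u\in\cO[x,z]$ map into $I$ and satisfy $u(o)\neq0$.
\begin{enumerate}
\item The sequence $\varpi,u$ is regular in $S$.
\item Let $f_1,f_2\in\cO[x,z]$ satisfy $u,\Delta\in(q,f_1,f_2)$. Then $V(f_1,f_2)\subset\Spec S$ is good.
\item Let $V(J)\subset\Spec S$ be good. Assume that $uS_\fp=IJS_\fp$ for every height one prime $\fp$ not containing $p$. Then $I=(u):J$, and $S/I$ is Cohen--Macaulay of type at most $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Before localization, every irreducible component of the special fibre contains $o$. So $u$ lies in no minimal prime of the Cohen--Macaulay ring $S/\varpi$.

(2) Assume that the scheme is nonempty. It is defined by $q,f_1,f_2$ in the regular local ring $\cO[x,z]_\xi$ of dimension $7$. By (1) its special fibre has dimension at most $3$. So $q,f_1,f_2,\varpi$ is a regular sequence.

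(3) The associated primes of the ideals $I$, $J$ and $(u)$ have height one and do not contain $p$. The associated primes of $(u):J$ are among those of $(u)$. So the relations $u\in J$ and $I=(u):J$ may be checked at height one primes $\fp\not\ni p$. There $IJ=(u)$ is generated by a nonzerodivisor. Hence $I$ and $J$ are invertible at $\fp$, and both relations hold.

Now $0\to J/(u)\to S/(u)\to S/J\to0$ is an exact sequence of maximal Cohen--Macaulay (or zero) modules over the Gorenstein ring $S/(u)$. Dualizing it gives
\[
S/I\cong\operatorname{Hom}_{S/(u)}\big(J/(u),S/(u)\big).
\]
Hence $S/I$ is Cohen--Macaulay, with canonical module $J/(u)$.

It remains to bound the number of generators of $J$. Since $V(J)$ is good, $J/\varpi J$ is an ideal of $S/\varpi$ and a maximal Cohen--Macaulay module. Its number of generators is at most its multiplicity, which is at most that of $S/\varpi$. The latter is at most $2\cdot3$ by B\'ezout's theorem.
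\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:model}]
By duality we may assume that at most one index is short. By rotation we may assume that $N_3\leq N_1,N_2$. Then each of the indices $1$ and $2$ is critical or long.

If $N_3=0$, then $Q_0=e_3$ and $\fa_3=(z_2,x_1)$. So $U$ is an integral divisor in $\A^4_\cO$, hence a hypersurface, and we are done.

Assume from now on that $N_3>0$. By \eqref{eq:units} all the $d_i$ are units. By \eqref{eq:kappa}, so is $\kappa$ if some index is critical. The first row of $W_0$ has entries
\[
f_1=d_1t-\frac{x_2z_2}{d_3},\qquad f_2=x_3-\frac{z_1z_2}{d_3}.
\]
Put $J_0=(f_1,f_2)$ and $\Gamma_0=V(J_0)$. We make two observations.

First, let $j\in\{0,g\}$ be such that $W_j$ is defined, and let $\fp\not\ni p$. Then $\det W_j=0$ in $S$, by \eqref{eq:char} and \eqref{eq:schur}. Moreover $W_j\not\equiv0\bmod\fp$, because $jt$ is a simple eigenvalue of $X$. So over $S_\fp$ we can write
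\begin{equation}\label{eq:rankone}
W_j=\alpha^{(j)}\beta^{(j)},
\end{equation}
where $\alpha^{(j)}$ is a column, $\beta^{(j)}$ is a row, and both are nonzero modulo $\fp$. In particular $J_0S_\fp=(\alpha^{(0)}_1)$.

Second, at the point $o$ each $W_j$ is a nonzero multiple of $E_{12}$, and each $G_j'$ has nonzero lower left entry. Hence
\begin{equation}\label{eq:ato}
\Phi_m(o)\,e_1\in\F^\times e_1\qquad(0\leq m\leq\nu_3).
\end{equation}

\medskip
\textbf{Case 1: the index $3$ is long.} Then all indices are long. By Propositions~\ref{prop:ideal} and \ref{prop:compare}(1), the ideal $I[1/p]$ equals $\fn$ and is generated by the entries of $\Phi_gW_g$. Let $u$ be the $(1,2)$ entry of this matrix. It lies in $I$, since $S/I$ is $\cO$-flat, and $u(o)\neq0$ by \eqref{eq:ato}. The second column of $W_g$ has entries
\[
f_3=x_3-\frac{z_1z_2}{d_3-g},\qquad f_4=(d_2-g)t-\frac{x_1z_1}{d_3-g}.
\]
Put $J_1=(f_3,f_4)$ and $\Gamma_1=V(J_1)$. The product $\Phi_gW_g$ begins with $W_0$ and ends with $W_g$, so $u$ lies in both $(f_1,f_2)$ and $(f_3,f_4)$. By \eqref{eq:char}, \eqref{eq:schur} and Lemma~\ref{lem:link}(2), the schemes $\Gamma_0$ and $\Gamma_1$ are good.

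By \eqref{eq:rankone}, over $S_\fp$ we have $\Phi_gW_g=\theta\,\alpha^{(0)}\beta^{(g)}$ for a scalar $\theta$. This scalar generates $IS_\fp$. Therefore
\[
uS_\fp=IJ_0J_1S_\fp\qquad\text{for all }\fp\not\ni p.
\]

We compute $\Gamma_0\cap\Gamma_1$. Since $g$ is a unit, $(f_2,f_3)=(x_3,z_1z_2)$. Modulo $x_3,f_1,f_4$ we have
\[
q\equiv\big(d_1d_3+(d_2-g)(d_3-g)-\kappa\big)t=d_1(g-d_2)t,
\]
where we used $h=d_1+d_2+d_3-g$. The coefficient $d_1(g-d_2)$ is a unit by \eqref{eq:units}. So the ring of $\Gamma_0\cap\Gamma_1$ is a localization of
\[
(\cO/p)[x_1,x_2,z_1,z_2,z_3]/(x_1z_1,\ z_1z_2,\ x_2z_2).
\]
The three monomials generate an ideal of height two, and they are the maximal minors of $\left(\begin{smallmatrix}z_1&x_2&0\\0&x_1&z_2\end{smallmatrix}\right)$. By the Hilbert--Burch theorem this ring is Cohen--Macaulay of dimension $3$. Hence $\Gamma_0\cup\Gamma_1$ is good by Lemma~\ref{lem:glue}. Also $J=J_0\cap J_1$ equals $J_0J_1$ at every height one prime. Lemma~\ref{lem:link}(3) finishes this case.

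\medskip
\textbf{Case 2: the index $3$ is short or critical.} Let $u$ be the first entry of $\varphi=W_0Q_0'$. It lies in $\fa_3$, hence in $I$.

At $o$ we have $X=E_{13}$, and $B$ is lower bidiagonal with both subdiagonal entries equal to $1$. The third coordinate of its eigenvector $Q_{\nu_3}(o)$ is therefore nonzero. By \eqref{eq:phi} and \eqref{eq:ato} we get $u(o)\neq0$. As in Case 1, $\Gamma_0$ is good. By \eqref{eq:rankone}, the ideal $\fa_3S_\fp$ is generated by $\beta^{(0)}Q_0'$. So
\begin{equation}\label{eq:ucase2}
uS_\fp=J_0\fa_3S_\fp\qquad\text{for all }\fp\not\ni p.
\end{equation}

Call $D_1$, $D_2$ or $C_3$ \emph{exceptional} if its index is critical. Let $\fp\not\ni p$ have height one. Propositions~\ref{prop:ideal} and \ref{prop:compare} give the following in $S_\fp$.
\begin{itemize}
\item If $\fp$ is not the generic point of an exceptional divisor, then $\fa_1+\fa_2\subset\fn\subset\fa_3$. So $I=\fa_3$.
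\item If $\fp$ is the generic point of an exceptional $D_1$ or $D_2$, then $I=(1)$ and $\fp\subset\fn\subset\fa_3$.
\item If $\fp$ is the generic point of an exceptional $C_3$, then $I=(1)$ and $\fa_3=\fp$.
\end{itemize}
Let $\mathcal T$ be the set of exceptional divisors whose generic point lies in $V(\fa_3)$. Write $I_D$ for the ideal of $D$. By \eqref{eq:ucase2} and the list above,
\begin{equation}\label{eq:divisor}
uS_\fp=IJ_0\prod_{D\in\mathcal T}I_D\,S_\fp
\end{equation}
for all height one primes $\fp\not\ni p$.

We add the members of $\mathcal T$ to $\Gamma_0$ one at a time, in the order $D_1,C_3,D_2$, omitting those not in $\mathcal T$. We claim that each new member $D$ meets the preceding union in an effective Cartier divisor of $D$.
\begin{itemize}
\item On $D_1$ we have $x_3=z_2=0$. So $f_1=d_1t$ and $f_2=0$, and the intersection is defined by $t$. Note that $f_2\in J_0\cap I_{D_1}$.
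\item On $C_3$ we have $x_1=z_2=0$ and $x_3z_3=\kappa t$. So $J_0$ restricts to $(t,x_3)=(x_3)$, which is generated by $f_2$. As $f_2\in I_{D_1}$, the intersection is defined by $x_3$ whether or not $D_1\in\mathcal T$.
\item On $D_2$ we have $x_1=z_3=0$ and $x_2z_2=d_1d_3t$. So $f_1=0$, and both $J_0$ and $J_0\cap I_{D_1}$ restrict to $(f_2)$. If $C_3\notin\mathcal T$, the intersection is thus defined by $f_2$. If $C_3\in\mathcal T$, its ideal contains $z_2f_2$ and is contained in $(z_2)\cap(f_2)$. Since $f_2$ is monic in the free variable $x_3$, it is a nonzerodivisor modulo $z_2$. So the intersection is defined by $z_2f_2$.
\end{itemize}
Each $D$ is an integral $\cO$-flat hypersurface, and these functions are nonzero on it. This proves the claim.

By Lemma~\ref{lem:glue}, the ideal $J=J_0\cap\bigcap_{D\in\mathcal T}I_D$ defines a good subscheme. By the claim, no height one prime contains two of the ideals in this intersection. So \eqref{eq:divisor} says that $uS_\fp=IJS_\fp$. Lemma~\ref{lem:link}(3) finishes the proof.
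\end{proof}

\begin{remark}
For $N_3>0$ the proof gives the explicit presentation $I=(u):J$. It simplifies when $3$ is short and $1,2$ are long. Then $S/\fa_3$ is defined in $\cO[x,z]_\xi$ by $q$ and the maximal minors of the $3\times2$ matrix
\[
\begin{pmatrix}W_0\\ -(Q_0)_2\quad (Q_0)_1\end{pmatrix}.
\]
By Lemma~\ref{lem:link}(1) and the Hilbert--Burch theorem, it is Cohen--Macaulay and $\cO$-flat. It agrees with $S/I$ after inverting $p$, so $I=\fa_3$.
\end{remark}

\section{Galois deformation rings}

\subsection{Local deformation rings}\label{sec:local}
Let $K/\Q_p$ be unramified of degree $f$, and let $j$ run over the embeddings $K\hookrightarrow E$. We use the notation of \cite{LLLM23}. For $\cP\in\Z[X_1,X_2,X_3]$, a tame inertial type $\tau$ is \emph{$\cP$-generic} if it has a lowest alcove presentation $(\sigma,\mu)\in S_3^f\times(\Z^3)^f$ with $\cP(\mu_j)\not\equiv0\bmod p$ for all $j$. The presentation determines elements $a_{\tau,j}\in\cO^3$. Modulo $\varpi$, the element $a_{\tau,j}$ is a permutation of $\mu_j+(2,1,0)$ \cite[\S7.3]{LLLM23}.

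Let $\mathcal X^{\lambda,\tau}$ be the potentially crystalline stack of Emerton and Gee \cite{EG}. It has $R^{\lambda,\tau}_{\rhobar}$ as a versal ring at $\rhobar$. Let $T\subset\GL_3$ be the diagonal torus. For an $f$-tuple $\widetilde z$ of charts and a regular dominant $\lambda'\in(\Z^3)^f$, let $U(\widetilde z,\lambda')$ be the product over $\cO$ of the corresponding charts of the models $M(\lambda'_j,\nabla_{a_{\tau,j}})$.

\begin{theorem}[{\cite[Theorem~7.3.2(2) and its proof]{LLLM23}}]\label{thm:LLLM}
Let $\lambda$ be regular dominant. There is a nonzero polynomial $\cP_0$, depending only on the set $\{\lambda_j\}$ and the ramification index of $\cO$, such that the following holds for $\cP_0$-generic $\tau$. Let $\lambda'$ run over the regular dominant weights with $\lambda'\leq\lambda$.
\begin{enumerate}
\item The stack $\bigcup_{\lambda'}\mathcal X^{\lambda',\tau}$ is covered by open substacks $\mathcal X(\widetilde z)$. Each has a $T^f$-torsor $\operatorname{Spf}\mathcal B$ isomorphic to the $p$-adic completion of $T^f\times\bigcup_{\lambda'}U(\widetilde z,\lambda')$.
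\item The irreducible components of $\Spec\mathcal B$ are given by the nonempty completions of the schemes $T^f\times U(\widetilde z,\lambda')$. They are also given by the nonempty pullbacks of the stacks $\mathcal X^{\lambda',\tau}$.
\end{enumerate}
\end{theorem}

Part (2) is the count of components by which part (1) is proved in \emph{loc.\ cit.}

\begin{theorem}\label{thm:galois}
Let $\lambda\in(\Z^3)^f$ be regular dominant, and put $h=\max_j(\lambda_{j,1}-\lambda_{j,3})$. Let $\cP_0$ be the polynomial of Theorem~\ref{thm:LLLM} for unramified coefficients, and put
\[
\cP=h!\,\cP_0\prod_{i<i'}\ \prod_{|m|\leq h+3}(X_i-X_{i'}+m).
\]
Assume that $\tau$ is $\cP$-generic and that $R^{\lambda,\tau}_{\rhobar}\neq0$. Then $R^{\lambda,\tau}_{\rhobar}$ is Cohen--Macaulay of type at most $6^f$, and it is a quotient of a power series ring over $\cO$ in $9+6f$ variables.
\end{theorem}

\begin{proof}
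The formation of $R^{\lambda,\tau}_{\rhobar}$ commutes with extension of $\cO$, and the assertions are insensitive to such an extension. Tame types are defined over unramified coefficient rings. So we may assume that $\cO=W(\F)$.

By Theorem~\ref{thm:LLLM}, an open neighbourhood of $\rhobar$ in $\mathcal X^{\lambda,\tau}$ has a $T^f$-torsor that is the completion of $T^f\times U(\widetilde z,\lambda')$, for some $\widetilde z$ and some regular dominant $\lambda'\leq\lambda$. The completed local ring $R_1$ of this torsor at an $\F$-point over $\rhobar$ is a versal ring at $\rhobar$. Hence $R_1$ and $R^{\lambda,\tau}_{\rhobar}$ become isomorphic after adjoining formal variables to each.

The choice of $\cP$ ensures that $p>h$ and that every $a_{\tau,j}$ is $h$-generic. Also $\lambda'_{j,1}-\lambda'_{j,3}\leq h$. By Theorem~\ref{thm:model} and Lemma~\ref{lem:columns}, each of the $f$ factors of $U(\widetilde z,\lambda')$ is $\cO$-flat, Cohen--Macaulay of type at most $6$, and of codimension $3$ in $\A^6_\cO$. So $R_1$ is Cohen--Macaulay of type at most $6^f$, and the embedding dimension of $R_1/\varpi$ exceeds its dimension by at most $3f$. These properties pass to $R^{\lambda,\tau}_{\rhobar}$. Finally, $R^{\lambda,\tau}_{\rhobar}/\varpi$ has dimension $9+3f$ by \cite[Theorem~3.3.8]{Kis08}.
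\end{proof}

\subsection{Global deformation rings}\label{sec:global}
Let $F$ be an imaginary CM field in which $p>2$ is unramified, and let $F^+$ be its maximal totally real subfield. Let $\Sigma$ be a finite set of finite places of $F^+$ that split in $F$, containing the places above $p$. Let $\mathcal G_3$ be the group scheme of \cite[\S2.1]{CHT}. Let $\overline r\colon G_{F^+}\to\mathcal G_3(\F)$ be continuous, with $\overline r^{-1}(\mathcal G_3^0(\F))=G_F$. Assume that $\overline r|_{G_F}$ is unramified outside $\Sigma$ and that $\overline r|_{G_{F(\zeta_p)}}$ is absolutely irreducible. Fix a totally odd lift of the multiplier of $\overline r$ whose restriction to $G_F$ is unramified outside $\Sigma$.

For each $\ell\in\Sigma$ choose a place of $F$ above it, and let $\overline r_\ell$ be the corresponding local representation. For $\ell\nmid p$ let $R_\ell$ be the universal lifting ring of $\overline r_\ell$. For $\ell\mid p$ let $R_\ell=R^{\lambda_\ell,\tau_\ell}_{\overline r_\ell}$, where $(\lambda_\ell,\tau_\ell)$ satisfies the hypotheses of Theorem~\ref{thm:galois}. Let $R$ be the universal ring for deformations of $\overline r$ with the chosen multiplier that are unramified outside $\Sigma$ and satisfy the local conditions $R_\ell$ \cite[\S2.3]{CHT}.

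\begin{corollary}\label{cor:global}
If $R$ is finite over $\cO$, then it is free over $\cO$. In that case, a surjection of $R$ onto a Hecke algebra $\mathbb T$ that is an isomorphism after inverting $p$ is an isomorphism.
\end{corollary}

\begin{proof}
We use the argument of \cite[\S5]{Sno}. For $\ell\nmid p$, the ring $R_\ell$ is an $\cO$-flat complete intersection of relative dimension $9$ \cite[Theorem~2.5]{Sho}. By Theorem~\ref{thm:galois}, the ring $R^{\mathrm{loc}}=\widehat\bigotimes_{\ell\in\Sigma}R_\ell$ is therefore Cohen--Macaulay, of dimension $1+9|\Sigma|+3[F^+:\Q]$.

Our hypotheses give $H^0(G_{F^+},\operatorname{ad}\overline r(1))=0$. By \cite[Corollary~2.2.12 and Lemma~2.3.4]{CHT} there is then a presentation
\[
R[[Y_1,\dots,Y_{9|\Sigma|}]]\cong R^{\mathrm{loc}}[[Z_1,\dots,Z_m]]/(F_1,\dots,F_{m+3[F^+:\Q]})
\]
for some $m\geq0$. If $R$ is finite over $\cO$, then the $F_i$, lifts of the $Y_i$, and $\varpi$ form a system of parameters of the Cohen--Macaulay ring $R^{\mathrm{loc}}[[Z_1,\dots,Z_m]]$. They are thus a regular sequence, and $\varpi$ is a nonzerodivisor on $R$. For the last assertion, the kernel of $R\to\mathbb T$ is killed by a power of $p$, so it is zero.
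\end{proof}

\begin{thebibliography}{LLLM23}

\bibitem[Bao26]{Bao} C.~Bao, \emph{Applications of patching the coherent cohomology of modular curves}, arXiv:2604.12830.

\bibitem[BLL26]{BLL} R.~Bartlett, B.~V.~Le Hung and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem[BHH$^+$23]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. \textbf{234} (2023).

\bibitem[Cha25]{Chan} H.~Chan, \emph{On Breuil's lattice conjecture for $\GL_2$}, arXiv:2512.00178.

\bibitem[CHT08]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[EG23]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies \textbf{215}, 2023.

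\bibitem[EGS15]{EGS} M.~Emerton, T.~Gee and D.~Savitt, \emph{Lattices in the cohomology of Shimura curves}, Invent. Math. \textbf{200} (2015).

\bibitem[HP19]{HP} Y.~Hu and V.~Pa\v{s}k\=unas, \emph{On crystabelline deformation rings of $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$}, with an appendix by J.~Shotton, Math. Ann. \textbf{373} (2019).

\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[KW09]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity conjecture (II)}, Invent. Math. \textbf{178} (2009).

\bibitem[Lev61]{Lev} A.~H.~M.~Levelt, \emph{Hypergeometric functions}, Indag. Math. \textbf{23} (1961).

\bibitem[LLLM18]{LLLM18} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Potentially crystalline deformation rings and Serre weight conjectures: shapes and shadows}, Invent. Math. \textbf{212} (2018).

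\bibitem[LLLM20]{LLLM20} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Serre weights and Breuil's lattice conjecture in dimension three}, Forum Math. Pi \textbf{8} (2020).

\bibitem[LLLM23]{LLLM23} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023).

\bibitem[LLM$^+$23]{LLMPQ} D.~Le, B.~V.~Le Hung, S.~Morra, C.~Park and Z.~Qian, \emph{Colength one deformation rings}, arXiv:2304.03061.

\bibitem[PS74]{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques.~I}, Invent. Math. \textbf{26} (1974).

\bibitem[San14]{San} F.~Sander, \emph{Hilbert--Samuel multiplicities of certain deformation rings}, Math. Res. Lett. \textbf{21} (2014).

\bibitem[Sho18]{Sho} J.~Shotton, \emph{The Breuil--M\'ezard conjecture when $l\neq p$}, Duke Math. J. \textbf{167} (2018).

\bibitem[Sno18]{Sno} A.~Snowden, \emph{Singularities of ordinary deformation rings}, Math. Z. \textbf{288} (2018).

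\end{thebibliography}
\end{document}
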